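\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{LE}{Lemma}
\newtheorem{Nb}{Note}
\newtheorem{Def}{Definition}
\newcommand{\Rp}{{\bf R}_+}
\newcommand{\CC}{{\bf CCones}}
\newcommand{\EC}{{\bf ExpCCones}}
\newcommand{\oc}{\mathord{!}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newenvironment{pf}{\noindent{\bf Proof}\ }{\ $\Box$\par\medskip}

\begin{document}
\title{Linear logic in coherent cones: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Slavnov \cite{Slavnov} showed that monotonically complete dual pairs of normed cones model full propositional linear logic. The additives in this model are nondegenerate, the exponentials are given by positive power series, and probabilistic coherence spaces are a special case.

We give a short, elementary proof of this theorem. A set with a cone of bounded functions on it, closed under nonnegative differences and bounded sums, freely generates a complete dual pair. The tensor product is the pair generated by a product of unit balls. The exponential is the pair generated by the points of a unit ball together with lists of directions in which to differentiate. One monotone class argument gives the universal properties of both.
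\end{abstract}

\section{Introduction}
To read linear logic as linear algebra one needs three things at once: a duality for negation, norms to tell the two additives apart, and power series for the exponentials. Girard's dual pairs of Banach spaces \cite{Girard} supply the first two, but analytic maps between their unit balls do not compose well. Probabilistic coherence spaces \cite{DE} avoid this difficulty by keeping all coefficients nonnegative, at the price of a fixed basis. Normed cones \cite{Selinger,EPT} express positivity without a basis.

Slavnov \cite{Slavnov} combined these ideas in the category $\CC$ of {\it coherent cones}. His theorem says that $\CC$ is $*$-autonomous, that its products and coproducts exist and differ, and that analytic maps give a linear-nonlinear adjunction, hence a model of full linear logic. Moreover, probabilistic coherence spaces form a proper full subcategory. We prove all of this, for the same category and the same analytic maps. The complete statement is Theorem \ref{main}.

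The original proof passes through weak topologies, uniform cones and their enveloping vector spaces. It builds a tensor product of ordered vector spaces, and then norms and completes it. For the exponential it builds symmetric powers, compares two norms on them by polarization, and completes their direct sum.

Later work treats neighboring categories. Ehrhard \cite{Ehrhard} and Ehrhard and Geoffroy \cite{EG} obtain tensor products and exponentials of cones from the special adjoint functor theorem, which gives models of intuitionistic linear logic. Geoffroy \cite{Geoffroy} obtains an involutive negation from dual pairs in the setting of quasi-Borel spaces. There is also Barr's general theory of separated dual pairs \cite{Barr}. It takes a monoidal closed category with a factorization system as input, and would leave the analytic exponential to be treated separately.

Our proof has a single construction. A set $X$ with a suitable cone of functions generates a coherent cone $D(X)$, and maps defined on $X$ extend uniquely to $D(X)$, {\it even when they depend on a parameter} (Theorem \ref{ext}). We then put
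$$P\otimes Q=D(B(P)\boxtimes B(Q)),\qquad \oc P=D(J(P)).$$
Here $B(P)$ is the unit ball, $\boxtimes$ is the product of underlying sets, and a point of $J(P)$ is a point of the ball with a list of directions. Thanks to the parameter, associativity of $\otimes$ is inherited from sets, and the exponential isomorphism comes from concatenating lists. We need no topology on cones, no separation or adjoint functor theorem, no algebraic tensor products and no symmetric powers.

Several ingredients are borrowed. The induction in Theorem \ref{ext} is Dynkin's monotone class argument. A version without parameter, and the interchange of limits in Lemma \ref{free}, occur in Slavnov's treatment of completion. Ehrhard \cite[Introduction]{Ehrhard} considers defining a tensor product as the least subcone of a dual cone containing the pure tensors, and points out that differences must be included. He leaves this route because maps are hard to extend; for dual pairs the extension has an explicit formula. Spaces generated by Dirac functionals appear in \cite{FK,BET}, and derivatives of Dirac functionals describe Sweedler's cofree coalgebra, see \cite{Murfet}. Obtaining a monoidal structure from universal maps with parameters is a standard device \cite{Day,Hermida}. Our contribution is the choice of generating spaces, for which one extension theorem suffices.

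\subsection{Plan of the paper}
Section 2 recalls coherent cones and their relation to probabilistic coherence spaces. Section 3 constructs $D(X)$. Section 4 treats the multiplicatives and additives, and Section 5 the exponentials.

\subsection{Notation and background}
We write $\Rp=[0,\infty)$. For categorical terminology we follow \cite{Mellies}. The only result quoted is the general criterion for a model of linear logic in Section \ref{abstract}, on which \cite{Slavnov} also relies. From analysis we use that nonnegative series can be rearranged, and that a power series with nonnegative coefficients converging on $[0,1]^n$ has its coefficients determined by its values.

\section{Coherent cones}
A {\it normed cone} is an $\Rp$-module $P$ with cancellative addition and a norm $\|\cdot\|:P\to\Rp$. The norm is positively homogeneous, subadditive, zero only at $0$, and monotone for the order in which $u\le v$ means $v=u+w$ for some $w\in P$. In particular $u+v=0$ forces $u=v=0$. We put $B(P)=\{v:\|v\|\le1\}$.

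The following is the definition of \cite{Slavnov}, in its dual pair form.

\begin{Def}
A coherent cone is a normed cone $P$ together with a normed cone $P^*$ and an $\Rp$-bilinear pairing $P^*\times P\to\Rp$ such that the following hold, and hold also with $P$ and $P^*$ exchanged:
\begin{itemize}
\item[(C1)] $u\le v$ in $P$ iff $\pr\phi u\le\pr\phi v$ for all $\phi\in P^*$;
\item[(C2)] $\|v\|=\sup_{\phi\in B(P^*)}\pr\phi v$;
\item[(C3)] for each norm-bounded nondecreasing sequence $(v_n)$ in $P$ there is $v\in P$ with $\pr\phi v=\lim_n\pr\phi{v_n}$ for all $\phi\in P^*$.
\end{itemize}
\end{Def}

By (C1) the pairing separates points, so we regard the elements of either cone as functions on the other. A function $L:P\to Q$ is {\it adjointable} if $L^*\phi=\phi\circ L$ lies in $P^*$ for all $\phi\in Q^*$. It is then $\Rp$-linear, and $L^*$ is adjointable with adjoint $L$. We call $M:P_1\times\dots\times P_n\to Q$ {\it multilinear} if it is adjointable in each variable. Its norm is the supremum of $\|M(x_1,\dots,x_n)\|$ over $x_i\in B(P_i)$.

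The morphisms of $\CC$ are the adjointable maps of norm at most $1$. By (C2) we have $\|L^*\|=\|L\|$, so $(\cdot)^*$ is a contravariant functor with $P^{**}=P$.

For a countable family, $v=\sum v_i$ means that $\pr\phi v=\sum\pr\phi{v_i}$ for all $\phi$. By (C2) and (C3), the sum exists iff the finite partial sums are bounded in norm. So subfamilies of summable families are summable. Sums can be regrouped freely, and adjointable maps preserve them.

\subsection{Probabilistic coherence spaces}
Let $I$ be a countable set and let $e_i$ be the unit vectors of $\Rp^I$. Put $\pr ax=\sum a_ix_i$, and for $S\subseteq\Rp^I$ put $S^\circ=\{a\in\Rp^I:\pr ax\le1\mbox{ for all }x\in S\}$. The set $S$ is a {\it probabilistic coherence space} (PCS) if $S=S^{\circ\circ}$ and, for each $i$, it contains some but not all positive multiples of $e_i$. Then $S$ is convex and downward closed, and $S^\circ$ is a PCS too. A morphism from $S$ to $T\subseteq\Rp^K$ is a nonnegative matrix $u$ such that $ux=(\sum_iu_{ik}x_i)_k$ lies in $T$ for all $x\in S$.

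The next verification is the same as in \cite{Slavnov}.

\begin{Th}\label{pcs}
The assignment $S\mapsto\Rp S$, with dual $\Rp S^\circ$, is a full embedding of the category of PCS in $\CC$. These cones are lattices.
\end{Th}
\begin{pf}
Put $\|x\|=\sup_{a\in S^\circ}\pr ax$, and symmetrically on $\Rp S^\circ$. The unit balls are $S$ and $S^\circ$, whence (C2). By downward closure the order is coordinatewise and is a lattice order. Testing against the $e_i$ gives (C1), and monotone convergence for series gives (C3).

An adjointable $L$ satisfies $(Lx)_k=\pr{L^*e_k}x$, so it is given by a unique matrix, namely $u_{ik}=(L^*e_k)_i$. If $\|L\|\le1$, this matrix sends $S$ into $T$. Conversely, let $u$ be a PCS morphism with transpose $u^t$, and let $a\in T^\circ$. Then $\pr{u^ta}x=\pr a{ux}\le1$ for all $x\in S$. So $u^ta$ has finite entries and lies in $S^\circ$, and $u$ is adjointable.
\end{pf}

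\section{Cones of functions}
\subsection{Dynkin cones}
\begin{Def}
A Dynkin cone on a set $X$ is a set $F$ of bounded functions $X\to\Rp$, containing $0$, such that
\begin{itemize}
\item[(D1)] a real linear combination of members of $F$ is in $F$ if it is nonnegative;
\item[(D2)] a countable pointwise sum of members of $F$ is in $F$ if it is bounded.
\end{itemize}
A space is a set $X$ with a Dynkin cone $F(X)$, whose members are called admissible functions. A map $g:X\to Y$ of spaces is admissible if $f\circ g\in F(X)$ for all $f\in F(Y)$.
\end{Def}

With the supremum norm, a Dynkin cone is a normed cone, and by (D1) its order is the pointwise one. It contains the pointwise limit of each bounded nondecreasing sequence of its members, as one sees by summing the increments. Dynkin cones on $X$ are closed under intersection, so any set of bounded nonnegative functions generates one.

Let $X\boxtimes Y$ be the set $X\times Y$ with the bounded functions that are admissible in each variable separately. This is again a space, and products of admissible maps are admissible. In an iterated product, however bracketed, the admissible functions are the bounded, separately admissible ones. So we may drop brackets and permute factors. The unit for $\boxtimes$ is the one-point space $pt$, with $F(pt)=\Rp$.

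For a coherent cone $P$, the restrictions of elements of $P^*$ to $B(P)$ form a Dynkin cone, by (C1)--(C3) for $P^*$. Thus $B(P)$ is a space, and $F(B(P))=P^*$ as normed cones.

\begin{Nb}\label{balls}
(a) The formula $h(x,\phi)=\pr\phi{g(x)}$ is a bijection between admissible maps $g:X\to B(Q)$ and admissible functions $h\le1$ on $X\boxtimes B(Q^*)$.

(b) Restriction is a bijection from multilinear maps $P_1\times\dots\times P_n\to Q$ of norm at most $1$ to admissible maps $B(P_1)\boxtimes\dots\boxtimes B(P_n)\to B(Q)$. In particular, morphisms $P\to Q$ are the same as admissible maps $B(P)\to B(Q)$.
\end{Nb}
\begin{pf}
(a) Admissibility of $h\le 1$ in $\phi$ says that $h(x,\cdot)$ is an element $g(x)$ of $B(Q)$. Admissibility in $x$ then says that $g$ is admissible.

(b) Restrictions are admissible by definition. An admissible $g$ commutes with scalars from $[0,1]$ in each variable, since every $\phi\circ g$ does. So it has a unique extension that is positively homogeneous in each variable. Composed with $\phi\in Q^*$ and viewed as a function of the $i$-th variable, the extension agrees with an element of $P_i^*$ on the ball, hence everywhere.
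\end{pf}

\subsection{The free coherent cone}
Let $X$ be a space. Each $x\in X$ defines a function $\delta_x:f\mapsto f(x)$ on the unit ball of $F(X)$. Let $D(X)$ be the Dynkin cone on this ball generated by the $\delta_x$.

\begin{LE}\label{free}
$D(X)$ is a coherent cone with dual $F(X)$, the pairing being evaluation.
\end{LE}
\begin{pf}
Consider the positively homogeneous functionals $p:F(X)\to\Rp$ that are bounded on the unit ball and satisfy $p(\sum f_i)=\sum p(f_i)$ for all bounded countable sums. Their restrictions to the ball form a Dynkin cone: (D1) is clear, and (D2) is an interchange of two nonnegative summations. This cone contains the $\delta_x$. So every $p\in D(X)$ extends uniquely to such a functional, and $\pr fp=p(f)$ is bilinear.

For $D(X)$, conditions (C1)--(C3) are the properties of Dynkin cones noted above. For $F(X)$, conditions (C1) and (C2) hold because $\delta_x\in B(D(X))$ and $p(f)\le\|p\|\|f\|$. Condition (C3) holds because each $p$ preserves bounded sums.
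\end{pf}

{\bf Example.} The nonnegative functions $a+b\cos t+c\sin t$ form a Dynkin cone on the circle, hence a coherent cone. It has uncountably many extreme rays, spanned by the functions $1-\cos(t-\theta)$. The cone of a PCS has only the extreme rays $\Rp e_i$. So the subcategory in Theorem \ref{pcs} is proper, even up to isomorphism.
\medskip

Call an admissible map $e:X\to B(P)$ {\it universal} if, for each space $Y$, coherent cone $Q$ and admissible map $g:X\boxtimes Y\to B(Q)$, there is a unique admissible map
$$\hat g:B(P)\boxtimes Y\to B(Q)\quad\mbox{with}\quad\hat g(e(x),y)=g(x,y).$$
For $Y=pt$ this says that $L\mapsto L\circ e$ is a bijection from morphisms $P\to Q$ to admissible maps $X\to B(Q)$. Hence two universal maps with the same domain differ by a unique isomorphism of coherent cones.

\begin{Th}\label{ext}
For every space $X$, the map $\delta:X\to B(D(X))$ is universal.
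\end{Th}
\begin{pf}
It is admissible because $\pr f{\delta_x}=f(x)$. Put $Z=Y\boxtimes B(Q^*)$. By Note \ref{balls}(a), we must show that an admissible function $h\le1$ on $X\boxtimes Z$ has a unique admissible extension $\hat h\le1$ to $B(D(X))\boxtimes Z$.

The function $\hat h(\cdot,z)$ has to be an element of $D(X)^*=F(X)$. Evaluating at the $\delta_x$ shows that this element is $h(\cdot,z)$. So the only candidate is
$$\hat h(p,z)=p(h(\cdot,z)),$$
which is at most $1$ and admissible in $p$. Now consider those $p\in D(X)$ for which $z\mapsto p(h(\cdot,z))$ lies in $F(Z)$. They include the $\delta_x$, and they form a Dynkin cone because $F(Z)$ is one. So they exhaust $D(X)$, and $\hat h$ is admissible in $z$.
\end{pf}

\section{Multiplicatives and additives}
\subsection{Tensor product}
Define
$$P\otimes Q=D(B(P)\boxtimes B(Q)),\qquad x\otimes y=\delta_{(x,y)},\qquad{\bf 1}=D(pt)=\Rp,$$
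and put $Q\multimap R=(Q\otimes R^*)^*$ and $\bot={\bf 1}^*$. By Note \ref{balls}(b), $x\otimes y$ extends to a bilinear map on the whole cones. The normed cone $Q\multimap R$ is $F(B(Q)\boxtimes B(R^*))$. By Note \ref{balls} and rescaling, this is the cone of bounded adjointable maps $Q\to R$ with the operator norm.

\begin{Nb}\label{prod}
If $e:X\to B(P)$ and $e':X'\to B(P')$ are universal, then so is the map $X\boxtimes X'\to B(P\otimes P')$ sending $(x,x')$ to $e(x)\otimes e'(x')$.
\end{Nb}
\begin{pf}
An admissible map $X\boxtimes X'\boxtimes Y\to B(Q)$ extends uniquely to $B(P)\boxtimes X'\boxtimes Y$, then to $B(P)\boxtimes B(P')\boxtimes Y$, and then, by Theorem \ref{ext}, to $B(P\otimes P')\boxtimes Y$.
\end{pf}

\begin{Th}\label{star}
These operations make $\CC$ a $*$-autonomous category.
\end{Th}
\begin{pf}
The identity of $B(P)$ is universal, and so is $pt\to B({\bf 1})$. By Note \ref{prod} and induction, the pure tensors give a universal map from $B(P_1)\boxtimes\dots\boxtimes B(P_n)$ to the ball of any tensor product of $P_1,\dots,P_n$, whatever the order, the bracketing and the inserted copies of $\bf 1$. Hence there are unique isomorphisms with
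$$(x\otimes y)\otimes z\mapsto x\otimes(y\otimes z),\quad x\otimes y\mapsto y\otimes x,\quad1\otimes x\mapsto x,\quad x\otimes1\mapsto x.$$
Likewise, morphisms $L,M$ determine a unique morphism $L\otimes M$ with $x\otimes y\mapsto Lx\otimes My$. Functoriality, naturality and the coherence axioms hold on pure tensors, and therefore hold by uniqueness.

Morphisms $P\otimes Q\to R$ and morphisms $Q\otimes R^*\to P^*$ both correspond to admissible functions $h\le1$ on $B(P)\boxtimes B(Q)\boxtimes B(R^*)$. Taking adjoints of the latter, we get a bijection
$$Hom(P\otimes Q,R)\cong Hom(P,Q\multimap R).$$
It sends $L$ to the morphism $L'$ with $\pr{L'x}{y\otimes\phi}=\pr\phi{L(x\otimes y)}$, so it is natural. Finally, under $Q\multimap\bot=(Q\otimes{\bf 1})^*\cong Q^*$ evaluation becomes the pairing. So the canonical morphism $Q\to(Q\multimap\bot)\multimap\bot$ becomes the identity $Q\to Q^{**}$.
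\end{pf}

\subsection{Additive structure}
Let $P\times Q$ and $P\oplus Q$ be the cone of pairs $(u,v)$ with the norms $\max(\|u\|,\|v\|)$ and $\|u\|+\|v\|$, respectively. Pair $P\times Q$ with $P^*\oplus Q^*$ by $\pr\phi u+\pr\psi v$. Conditions (C1) and (C3) hold componentwise, and (C2) follows from the duality between maximum and sum.

\begin{Th}\label{add}
$P\times Q$ is a product, $P\oplus Q$ is a coproduct, and $\{0\}$ is a zero object of $\CC$. If $P$ and $Q$ are nonzero, then $P\times Q$ and $P\oplus Q$ are not isomorphic.
\end{Th}
\begin{pf}
A map $(L,M):R\to P\times Q$ is adjointable iff $L$ and $M$ are, and its norm is $\max(\|L\|,\|M\|)$. This gives products, and duality gives coproducts. The claim about $\{0\}$ is clear.

Isomorphisms are linear isometries. So an isomorphism would give one cone with two direct decompositions $P_1+P_2=Q_1+Q_2$ into nonzero summands, the norm being a maximum for the first and a sum for the second. All four summands are downward closed. Decomposing a nonzero element of $P_i$, we see that $P_i\cap Q_j\ne\{0\}$ for some $j$. Symmetrically, each $Q_j$ meets some $P_i$ nontrivially. After renumbering, there are therefore vectors $u\in P_1\cap Q_1$ and $v\in P_2\cap Q_2$ of norm $1$. But then $\|u+v\|$ equals both $1$ and $2$.
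\end{pf}

For the Banach space analogue of the last assertion, see \cite{Behrends}.

\section{Exponentials}
\subsection{The categorical criterion}\label{abstract}
We use the following standard fact \cite[Sections 5.17 and 7]{Mellies}, which goes back to Kelly and Benton. Let $\bf C$ be a $*$-autonomous category with finite products, and let $\bf K$ be a category with finite products. Suppose that ${\bf R}:{\bf C}\to{\bf K}$ has a left adjoint $\bf L$ which is strong symmetric monoidal from $({\bf K},\times)$ to $({\bf C},\otimes)$. Then the adjunction is symmetric monoidal, that is, a {\it linear-nonlinear adjunction}, and $\bf C$ with the comonad ${\bf L}\circ{\bf R}$ is a model of full propositional linear logic.

\subsection{Analytic maps}
A {\it monomial} of degree $n\ge0$ is a map $x\mapsto M(x,\dots,x)$ with $M:P^n\to Q$ multilinear; for $n=0$ it is a constant. A map $g:B(P)\to Q$ is {\it analytic} if $\|g\|=\sup_x\|g(x)\|$ is finite and
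$$g(x)=\sum_{n\ge0}g_n(x,\dots,x)$$
for bounded symmetric multilinear maps $g_n:P^n\to Q$. (In \cite{Slavnov} the $g_n$ are written as linear maps on symmetric tensor powers.) Analytic maps into ${\bf 1}=\Rp$ are called {\it analytic functions}.

\begin{LE}\label{sums}
A bounded map $g:B(P)\to Q$ that is a countable sum of monomials is analytic.
\end{LE}
\begin{pf}
The constant terms add up to $g(0)$. Fix $n\ge1$, and let $M_i$ be the multilinear maps giving the terms of degree $n$. Averaging over permutations, we may take them symmetric. If $x_1,\dots,x_n\in B(P)$ have mean $s$, then $x_k\le ns$ for all $k$. Hence, for $\phi\in B(Q^*)$,
$$\sum_i\pr\phi{M_i(x_1,\dots,x_n)}\le n^n\sum_i\pr\phi{M_i(s,\dots,s)}\le n^n\|g\|.$$
By (D2), the left side is admissible on $B(P)\boxtimes\dots\boxtimes B(P)\boxtimes B(Q^*)$. By Note \ref{balls} and rescaling, $g_n=\sum_iM_i$ exists and is bounded and multilinear. It remains to group the terms by degree.
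\end{pf}

\begin{Nb}\label{cat}
Coherent cones and analytic maps of norm at most $1$ form a category $\EC$, with products $P\times Q$ and terminal object $\{0\}$. Restriction to unit balls is a functor ${\bf R}:\CC\to\EC$.
\end{Nb}
\begin{pf}
Multilinear maps preserve sums in each variable, so
$$h(g(x))=\sum_k\sum_{n_1,\dots,n_k}h_k\big(g_{n_1}(x,\dots,x),\dots,g_{n_k}(x,\dots,x)\big).$$
Each term is a monomial, so $h\circ g$ is analytic by Lemma \ref{sums}. Morphisms of $\CC$, among them identities and projections, are monomials of degree $1$. A pair $(g,g')$ of analytic maps has coefficients $(g_n,g'_n)$ and norm $\max(\|g\|,\|g'\|)$.
\end{pf}

\subsection{The space of derivatives}
Analytic functions need not form a Dynkin cone on $B(P)$: the function $x-x^2$ is nonnegative on $[0,1]$ but has a negative coefficient. We repair this by recording derivatives as well as values.

Let $J(P)$ be the set of lists $\xi=(x;u_1,\dots,u_n)$, $n\ge0$, of elements of $P$ with $x+u_1+\dots+u_n\in B(P)$. We identify $B(P)$ with the lists having $n=0$. For an analytic $g:B(P)\to Q$, expansion by multilinearity gives
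$$g(x+t_1u_1+\dots+t_nu_n)=\sum_{\alpha\in{\bf N}^n}t^\alpha c_\alpha,\qquad t\in[0,1]^n.$$
Each $c_\alpha$ exists in $Q$, being a subsum of the expansion at $t=(1,\dots,1)$. Pairing with elements of $Q^*$ gives numerical power series, so the $c_\alpha$ depend only on $\xi$ and the map $g$. Define
$$\partial g(\xi)=\mbox{the coefficient of }t_1\cdots t_n.$$
The following properties are read off from the expansion.
\begin{itemize}
\item[(J1)] $\partial g$ extends $g$, and $\partial g(\xi)\le g(x+u_1+\dots+u_n)$. So $\sup_\xi\|\partial g(\xi)\|=\|g\|$.
\item[(J2)] $\partial g(0;u_1,\dots,u_n)=n!\,g_n(u_1,\dots,u_n)$.
\item[(J3)] $\partial$ commutes with nonnegative scalars and bounded countable sums, and $\partial(L\circ g)=L\circ\partial g$ for bounded adjointable $L$.
\end{itemize}

\begin{LE}\label{jets}
The functions $\partial f$, for $f$ an analytic function on $B(P)$, form a Dynkin cone on $J(P)$. For the resulting space, $g\mapsto\partial g$ is a bijection from analytic maps $B(P)\to Q$ of norm at most $1$ to admissible maps $J(P)\to B(Q)$.
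\end{LE}
\begin{pf}
Condition (D2) follows from Lemma \ref{sums} and (J3). For (D1), use (J3) to write the given linear combination as $\partial f-\partial f'$. If it is nonnegative, then $f'_n\le f_n$ pointwise, by (J2) and homogeneity. By (C1) for $P^*$, each $f_n-f'_n$ is then multilinear. So $f-f'$ is analytic, and $\partial(f-f')=\partial f-\partial f'$.

By (J1) and (J3), $\partial g$ is an admissible map and determines $g$. Conversely, let $\gamma:J(P)\to B(Q)$ be admissible, and let $g$ be its restriction to $B(P)$. For each $\phi\in Q^*$, the function $\phi\circ g$ is analytic and $\phi\circ\gamma=\partial(\phi\circ g)$. For $r$ large enough, put
$$g_n(u_1,\dots,u_n)=\frac{r^n}{n!}\,\gamma(0;u_1/r,\dots,u_n/r).$$
By (J2), $\phi\circ g_n$ is the $n$-th coefficient of $\phi\circ g$, for every $\phi$. Hence $g_n$ does not depend on $r$ and is multilinear, and $g(x)=\sum g_n(x,\dots,x)$. So $g$ is analytic by Lemma \ref{sums}, and $\partial g=\gamma$ by (J3).
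\end{pf}

\subsection{The adjunction}
Define $\oc P=D(J(P))$. By (J1), its dual $?(P^*)$ is the cone of analytic functions on $B(P)$ with the supremum norm, as in \cite{Slavnov}.

\begin{Th}\label{adj}
The map $\eta:B(P)\to\oc P$, $x\mapsto\delta_x$, is analytic of norm at most $1$. The assignment $L\mapsto L\circ\eta$ is a norm-preserving bijection from $\oc P\multimap Q$ to the analytic maps $B(P)\to Q$.
\end{Th}
\begin{pf}
Lemma \ref{jets}, applied to $\delta:J(P)\to B(\oc P)$, shows that $\eta$ is analytic with $\partial\eta=\delta$. Thus $L\circ\delta=\partial(L\circ\eta)$. By Theorem \ref{ext} and Lemma \ref{jets}, the assignment is a bijection between the elements of norm at most $1$ on the two sides. It commutes with positive scalars, so it is a norm-preserving bijection.
\end{pf}

Consequently $\bf R$ has a left adjoint $\bf L$, given by ${\bf L}P=\oc P$ and $({\bf L}g)\delta_x=\delta_{g(x)}$.

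\subsection{Exponential isomorphism}
\begin{Th}\label{seely}
There are isomorphisms
$$\oc P\otimes\oc Q\to\oc(P\times Q),\quad\delta_x\otimes\delta_y\mapsto\delta_{(x,y)},\qquad\mbox{and}\qquad{\bf 1}\to\oc\{0\},\quad1\mapsto\delta_0.$$
They make $\bf L$ a strong symmetric monoidal functor.
\end{Th}
\begin{pf}
We begin with a uniqueness principle.
\begin{itemize}
\item[($*$)] A morphism out of a tensor product of cones $\oc P_1,\dots,\oc P_k$ is determined by its values on the elements $\delta_{x_1}\otimes\dots\otimes\delta_{x_k}$ with $x_i\in B(P_i)$.
\end{itemize}
Indeed, by Theorem \ref{adj} applied to one variable at a time, these values determine it on all pure tensors.

Next, define the concatenation $c:J(P)\boxtimes J(Q)\to J(P\times Q)$. For $\xi=(x;u_1,\dots,u_m)$ and $\zeta=(y;v_1,\dots,v_n)$, put
$$c(\xi,\zeta)=\big((x,y);(u_1,0),\dots,(u_m,0),(0,v_1),\dots,(0,v_n)\big).$$
This lies in $J(P\times Q)$ because the norm of $P\times Q$ is the maximum.

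We check that $c$ is admissible. Let $f$ be an analytic function on $B(P\times Q)$, and fix $\zeta$. For $x\in B(P)$, let $h(x)$ be the coefficient of $s_1\cdots s_n$ in
$$f\Big((x,0)+(0,y)+\sum_js_j(0,v_j)\Big).$$
Expansion by multilinearity exhibits $h$ as a countable sum of monomials in $x$, and $h\le\|f\|$. So $h$ is analytic by Lemma \ref{sums}. Moreover $\partial f(c(\xi,\zeta))=\partial h(\xi)$, since both are the coefficient of $t_1\cdots t_ms_1\cdots s_n$ in $f(x+\sum t_iu_i,\,y+\sum s_jv_j)$. So the bounded function $\partial f\circ c$ is admissible in $\xi$, and symmetrically in $\zeta$.

By Note \ref{prod}, the map $(\xi,\zeta)\mapsto\delta_\xi\otimes\delta_\zeta$ is universal. Hence $\delta\circ c$ induces a morphism $\oc P\otimes\oc Q\to\oc(P\times Q)$, which sends $\delta_x\otimes\delta_y$ to $\delta_{(x,y)}$.

In the other direction, $(p,q)\mapsto p\otimes q$ is a monomial of degree $2$ and norm at most $1$ on $\oc P\times\oc Q$. Composing it with $\eta\times\eta$, we see that $(x,y)\mapsto\delta_x\otimes\delta_y$ is a morphism of $\EC$. Theorem \ref{adj} gives a morphism $\oc(P\times Q)\to\oc P\otimes\oc Q$ sending $\delta_{(x,y)}$ to $\delta_x\otimes\delta_y$. The two morphisms are mutually inverse by ($*$).

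Morphisms $\oc\{0\}\to Q$ and morphisms ${\bf 1}\to Q$ both correspond to points of $B(Q)$, by evaluation at $\delta_0$ and at $1$. This gives the second isomorphism.

Finally, in the diagrams for naturality, associativity, symmetry and units, both paths send a tensor product of elements $\delta_x$ to the same Dirac functional. For instance, in the naturality square for analytic maps $g,g'$, both send $\delta_x\otimes\delta_y$ to $\delta_{(g(x),g'(y))}$. So these diagrams commute by ($*$).
\end{pf}

\subsection{The model}
\begin{Th}[Slavnov]\label{main}
$\CC$ is a model of full propositional linear logic. More precisely:
\begin{itemize}
\item[(i)] it is $*$-autonomous, with negation $(\cdot)^*$ and with $P\multimap Q$ the normed cone of bounded adjointable maps;
\item[(ii)] it has finite products and coproducts, and $P\times Q\not\cong P\oplus Q$ for nonzero $P,Q$;
\item[(iii)] ${\bf R}:\CC\to\EC$ is the right adjoint of a linear-nonlinear adjunction, and $\oc P\multimap Q$ is in norm-preserving bijection with the analytic maps $B(P)\to Q$;
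\item[(iv)] it contains the category of PCS as a proper full subcategory.
\end{itemize}
\end{Th}
\begin{pf}
Parts (i) and (ii) were proved in Section 4. Part (iii) and the first assertion follow from Theorems \ref{adj} and \ref{seely} by the criterion of Section \ref{abstract}. Part (iv) is Theorem \ref{pcs} with the example after Lemma \ref{free}.
\end{pf}

Dereliction, digging, weakening and contraction send $\delta_x$ to $x$, $\delta_{\delta_x}$, $1$ and $\delta_x\otimes\delta_x$, respectively. Their adjoints are the operations on power series described in \cite{Slavnov}.

\section{Conclusion and further work}
Both the tensor product and the exponential of coherent cones are instances of the free construction $D$. Since they are characterized by their universal properties, for bilinear and for analytic maps, the model is the one of \cite{Slavnov}.

We have not asked whether $\oc P$ is the free commutative comonoid on $P$. The corresponding property of integrable cones is proved in \cite{GTW}, and the explicit generators of $\oc P$ may help in carrying that argument over.

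\end{document}
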